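# Approximate set-direct factorizations of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy and Maróti proved that if every element of a group $G$ is uniquely a product $xy$, with $x,y$ in normal subsets $X,Y$, then the factorization comes from a central product. We weaken "every element" in three ways. In any finite group, 96% of the elements suffice, with an error term whose leading constant is optimal. If $G/Z(G)$ has no proper subgroup of index less than $m$, a proportion of order $m^{-1/500}$ suffices to put a substantial part of the factorization inside a central product. In an infinite group, finitely many exceptions are allowed. For finite groups with large non-central conjugacy classes, we show that the threshold proportion is asymptotically $3/4$.

## 1. Introduction

### Known results

Let $X,Y$ be non-empty subsets of a group $G$. A *representation* of $g$ is a pair $(x,y)\in X\times Y$ with $xy=g$. We write $G=X\times Y$ if $X$ and $Y$ are normal and every element has exactly one representation.

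**Theorem (Levy–Maróti [LM, Theorem 1.2]).** *Let $X,Y$ be normal subsets of $G$. Put $M=\langle X\rangle$, $N=\langle Y\rangle$ and $Z_0=M\cap N$. Then $G=X\times Y$ if and only if $G=MN$, $[M,N]=1$, and $Z_0=(u^{-1}X\cap Z_0)\times(v^{-1}Y\cap Z_0)$ for all $u\in M$, $v\in N$.*

In particular, simple groups have no non-trivial factorization of this kind. To my knowledge this remains the strongest structure theorem for factorizations into two normal subsets, and no approximate version is known.

There are two related lines of work.

- Exact factorizations with one normal factor have been studied in particular groups. Somlai, Xia and Zhou [SXZ] show, for example, that no normal subset avoiding the identity tiles $A_n$ for $n\ge5$. We do not address that problem.
- Frequent commutation forces structure, by theorems of Gustafson [Gu] and P. M. Neumann [N]. These have been extended to subgroups [DS] and approximate subgroups [DMS]. Our sets are not assumed to have any closure property under multiplication.

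The argument of [LM] shows that the two factors of a uniquely represented element commute. Once exceptions are allowed, this does not produce commuting subgroups: one additional conjugacy class can change $\langle X\rangle$ into $G$. Our main task is to construct the right subgroups.

### New results

Write $Z=Z(G)$. A *central decomposition* of $G$ is a pair $(M,N)$ of subgroups containing $Z$ with $G=MN$ and $[M,N]=1$. Then $M\cap N=Z$. For $u\in M$ and $v\in N$ put
$$X_u=u^{-1}X\cap Z,\qquad Y_v=v^{-1}Y\cap Z .$$

Let $G$ be finite. Call $P\subseteq X\times Y$ *admissible* if the two entries of each pair in $P$ commute and distinct pairs in $P$ have distinct products. Put
$$T=\max(|G|,|X||Y|),\qquad \theta=|P|/T .$$

The *standard case* is that $X,Y$ are normal and $P$ consists of the pairs whose product has exactly one representation. This set is admissible by Lemma 2.1, and $\theta=1$ means exactly that $G=X\times Y$. If $|X||Y|\le|G|$, then $\theta$ is the proportion of uniquely represented elements. Theorems A and B hold for arbitrary $X,Y$ and any admissible $P$.

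For subsets $C,D$ of a finite group $H$, let $r(h)$ be the number of representations of $h$ in $C\times D$, and put
$$\Delta_H(C,D)=\frac1{|H|}\sum_{h\in H}|r(h)-1| .$$

**Theorem A.** *Let $G$ be any finite group, and suppose $\theta=1-\varepsilon$ with $\varepsilon\le1/25$. Then there is a central decomposition $(M,N)$ such that*
$$\frac{|X\setminus M|}{|X|}+\frac{|Y\setminus N|}{|Y|}\le\frac{2\varepsilon}{1-12\varepsilon},\tag{a}$$
$$\mathbb E_{u\in M,\,v\in N}\ \Delta_Z(X_u,Y_v)\le8\varepsilon .\tag{b}$$
*It is the only central decomposition for which the left side of (a) is at most $3/10$.*

*Conversely, if some central decomposition makes both left sides at most $\eta<1$, then at least $(1-4\eta)T$ elements have exactly one representation.*

The next theorem treats all densities. For a finite non-abelian group $G$, let $m$ be the least index of a proper subgroup of $G/Z$. Let $\kappa$ be the least size of a non-central conjugacy class, so $\kappa\ge m$. Put
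$$\pi=\max_{(M,N)}\sqrt{|P\cap(M\times N)|/T},$$
where the maximum is over central decompositions. A maximizing pair satisfies $|X\cap M||Y\cap N|\ge\pi^2|X||Y|$ and $|(X\cap M)(Y\cap N)|\ge\pi^2|G|$.

**Theorem B.** *Let $G$ be finite and non-abelian.*

1. *We have $\theta\le\pi+7m^{-1/500}$.*
2. *For every $\eta>0$ there is $\kappa_0(\eta)$ such that $\kappa\ge\kappa_0(\eta)$ implies $\theta\le\max(\pi,3/4)+\eta$.*

**Theorem C.** *Let $X,Y$ be normal subsets of an infinite group $G$. Suppose that every element outside a finite set $E$ has exactly one representation. If $X$ and $Y$ are both infinite, then $[X,Y]=1$ and $G=\langle X\rangle\langle Y\rangle$. If one of them, say $Y$, is finite, the same holds after deleting from $X$ the finitely many $x$ with $xY\cap E\ne\emptyset$.*

The cases $\varepsilon=0$ of Theorem A and $E=\emptyset$ of Theorem C, together with Lemma 2.2, give the Levy–Maróti theorem. Theorem B also strengthens their corollary on simple groups, and in some groups it removes the uniqueness hypothesis altogether.

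**Corollary D.** *Let $X,Y$ be non-empty normal subsets of a finite non-abelian group $G$.*

1. *If $G$ is simple and $X,Y\neq\{1\}$, then at most $8m^{-1/500}T$ elements have exactly one representation. This is $o(T)$ as $|G|\to\infty$.*
2. *If $p$ is the least prime dividing $|G/Z|$, then some central decomposition satisfies*
$$\sqrt{|(X\cap M)(Y\cap N)|/T}\ \ge\ |XY|/T-8p^{-1/500}.$$

Section 8 shows that the following are optimal, already in the standard case:

- the leading constant $2$ in Theorem A;
- the coefficient $1$ of $\pi$ in Theorem B(1);
- the polynomial dependence on $m$ in Theorem B(1), up to the value of the exponent;
- the constant $3/4$ in Theorem B(2).

We do not determine the best exponent. Nor do we determine the threshold valid for all finite groups, which lies between $3/4$ and $24/25$. The classification of finite simple groups enters only in Theorem B(1) and Corollary D, through a theorem of Nikolov and Pyber stated in Section 5.

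## 2. Two preliminary facts

We write $h^g=g^{-1}hg$ and $h^A=\{h^a:a\in A\}$. Both lemmas below are essentially in [LM].

**Lemma 2.1.** *If $X,Y$ are normal and $(x,y)$ is the only representation of $g$, then $xy=yx$.*

*Proof.* The pair $(x^g,y^g)$ is also a representation of $g$. Hence $x=x^g=x^y$. ∎

**Lemma 2.2.** *Suppose $G=MN$ and $[M,N]=1$, and put $Z_0=M\cap N$. Let $u\in M$, $v\in N$ and $z\in Z_0$. The representations of $uvz$ in $(X\cap M)\times(Y\cap N)$ correspond bijectively to those of $z$ in $(u^{-1}X\cap Z_0)\times(v^{-1}Y\cap Z_0)$.*

*Proof.* For $x\in M$ and $y\in N$, the equation $xy=uvz$ is equivalent to $(u^{-1}x)(v^{-1}y)=z$. This forces both factors to lie in $M\cap N$. ∎

In particular, for a central decomposition of a finite group,
$$\mathbb E_{u,v}\,\Delta_Z(X_u,Y_v)=\Delta_G(X\cap M,Y\cap N).\tag{1}$$

## 3. Proof of Theorem A

The proof is a self-correction argument, in the spirit of [BLR].

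Let $\ell_X(h)$ be the proportion of elements of $X$ that do not commute with $h$, and define $\ell_Y$ likewise. These functions are subadditive. They are unchanged by inversion and by multiplication by central elements. Note that at most $\varepsilon|X||Y|$ pairs of $X\times Y$ lie outside $P$.

**Step 1: a test for centrality.** Put $\rho=(1-\ell_X(h))(1-\ell_Y(h))$. At least $|P|-(1-\rho)|X||Y|\ge(\rho-\varepsilon)T$ pairs of $P$ have both entries in $C_G(h)$. Their products are distinct, so $|C_G(h)|\ge(\rho-\varepsilon)T$. Consequently
$$(1-\ell_X(h))(1-\ell_Y(h))>0.54\quad\Longrightarrow\quad h\in Z.\tag{2}$$

**Step 2: if $\ell_Y(h)\le0.3$, then $\ell_Y(h)<0.15$.**

Let $d(x)$ be the proportion of $y\in Y$ with $(x,y)\in P$. By Cauchy–Schwarz, the average of $d(x)$ over $(x,y)\in P$ is at least its average over $x\in X$, which is at least $1-\varepsilon$. Since $\ell_Y(x)\le1-d(x)$, the average of $\ell_Y(x)$ over $P$ is at most $\varepsilon$. The same holds for $\ell_X(y)$.

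Let $U$ be the set of products of pairs in $P$. The number of expressions $h=g_1g_2$ with $g_1,g_2\in U$ is
$$|U\cap hU^{-1}|\ge2|P|-|G|\ge\tfrac{23}{24}|P| .$$
For such an expression write $g_i=x_iy_i$ with $(x_i,y_i)\in P$, and put
$$c=\ell_Y(x_1)+\ell_Y(x_2),\qquad c'=\ell_X(y_1)+\ell_X(y_2).$$
Each element of $U$ occurs at most once as $g_1$ and at most once as $g_2$. So the average of $c+0.7c'$ is at most $\frac{24}{23}\cdot2\cdot1.7\,\varepsilon<0.15$. Fix an expression with $c+0.7c'<0.15$.

As $x_2$ and $y_2$ commute, the element $w=y_1y_2$ equals $x_1^{-1}hx_2^{-1}$. Thus $\ell_X(w)\le c'$ and $\ell_Y(w)\le0.3+c$, so
$$(1-\ell_X(w))(1-\ell_Y(w))\ge0.7-0.7c'-c>0.55 .$$
By (2), $w$ is central. Therefore $\ell_Y(h)=\ell_Y(x_1x_2)\le c<0.15$.

By symmetry, Step 2 also holds for $\ell_X$.

**Step 3: the subgroups.** By Step 2 and subadditivity,
$$M=\{h:\ell_Y(h)\le0.3\},\qquad N=\{h:\ell_X(h)\le0.3\}$$
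are subgroups containing $Z$. Since $0.85^2>0.54$, (2) gives $M\cap N=Z$.

An element $x\in X\setminus M$ lies in at most $0.7|Y|$ pairs of $P$ and in at least $0.3|Y|$ pairs outside $P$. So at most $\frac73\varepsilon T$ pairs of $P$ have $x\notin M$. The same bound holds for $y\notin N$. Hence $P'=P\cap(M\times N)$ satisfies
$$|P'|\ge(1-6\varepsilon)T>\tfrac34|G|.\tag{3}$$

Suppose $[M,N]\ne1$. Then at least half of the elements $u\in M$ have $C_N(u)\ne N$. So at most $3/4$ of the pairs in $M\times N$ commute. Each element of the set $MN$ has exactly $|Z|$ expressions $uv$, and these differ by central factors. Thus the commuting pairs have at most $\frac34|MN|$ distinct products, contradicting (3).

Hence $[M,N]=1$. Now $MN$ is a subgroup, and (3) gives $MN=G$.

**Step 4: the estimates.** Let $x\in X\setminus M$. Since $Z(N)\le Z$, we have $C_G(N)=M$. Therefore $C_N(x)\neq N$, and $MC_N(x)$ is a proper subgroup of $G$. So at most $|G|/2$ pairs of $P'$ have their second entry in $C_N(x)$. By (3), at least
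$$(\tfrac12-6\varepsilon)T/|X|\ge(\tfrac12-6\varepsilon)|Y|$$
elements of $Y\cap N$ fail to commute with $x$.

The symmetric statement holds for $y\in Y\setminus N$. The sets $(X\setminus M)\times(Y\cap N)$ and $(X\cap M)\times(Y\setminus N)$ are disjoint. Together they contain at most $\varepsilon|X||Y|$ non-commuting pairs. This proves (a).

The products of $P'$ cover all but at most $6\varepsilon|G|$ elements, once each. There are at most $\varepsilon T\le2\varepsilon|G|$ other pairs in $(X\cap M)\times(Y\cap N)$. With (1), this proves (b).

Suppose a central decomposition $(M',N')$ makes the left side of (a) at most $0.3$. The definitions of $M$ and $N$ give $M'\le M$ and $N'\le N$. Equality follows from $|M'||N'|=|G||Z|=|M||N|$.

**Step 5: the converse.** The hypotheses and (1) give
$$(1-\eta)|X||Y|\le|X\cap M||Y\cap N|\le(1+\eta)|G|,$$
so $|G|\ge(1-\eta)^2T$. By (1), at least $(1-\eta)|G|\ge(1-3\eta)T$ elements have exactly one representation in $(X\cap M)\times(Y\cap N)$. There are at most $\eta T$ other pairs in $X\times Y$. ∎

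## 4. Sets that almost centralize each other

Throughout Sections 4–6, $G$ is finite and non-abelian, and
$$0<\gamma\le1/7,\qquad L=\gamma^{-12}.$$

Theorem B is proved in three stages. Here we pass from frequent commutation to sets in which *every* element has few conjugates under the other set. Section 5 turns these sets into subgroups. Section 6 shows that different pairs of subgroups use almost disjoint parts of $X$ and $Y$.

**Definition.** An *$L$-pair* is a pair $(A,B)$ of inverse-closed unions of cosets of $Z$, both containing $Z$, such that:

- $|b^A|\le L$ and $|a^B|\le L$ for all $a\in A$ and $b\in B$;
- at least $|G|/L$ elements $s\in G$ satisfy $\langle s\rangle\subseteq AB$.

We need a form of the graph lemma behind the Balog–Szemerédi–Gowers theorem (compare [SSV]). We include its standard proof.

**Lemma 4.1.** *Let $Q\subseteq X\times Y$ be a bipartite graph with at least $2\gamma|X||Y|$ edges. There are $X'\subseteq X$ and $Y'\subseteq Y$ spanning at least $\gamma^2|X||Y|/8$ edges, such that any $x\in X'$ and $y\in Y'$ are joined by at least $\gamma^5|X||Y|/512$ walks of length three in $Q$.*

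*Proof.* Delete all edges at vertices of $X$ of degree less than $\gamma|Y|$. At least $\gamma|X||Y|$ edges remain. Call $(x,x')\in X^2$ *bad* if $x,x'$ have fewer than $\gamma^3|Y|/32$ common neighbours.

Let $W$ be the neighbourhood of a random vertex of $Y$, and let $e$ count the bad pairs in $W^2$. Then
$$\mathbb E\,(|W|^2-16e/\gamma)\ge\gamma^2|X|^2/2 .$$
So we may fix $W$ with $|W|\ge\gamma|X|/2$ and $e\le\gamma|W|^2/16$.

Let $X'$ consist of the vertices of $W$ with at most $\gamma|W|/8$ bad partners in $W$. Then $|X'|\ge|W|/2$. Let $Y'$ consist of the vertices with at least $\gamma|W|/4$ neighbours in $W$. At least $\gamma|W||Y|/2$ edges meet $X'$, and at most $\gamma|W||Y|/4$ of them end outside $Y'$. This gives the edge count.

For $x\in X'$ and $y\in Y'$, at least $\gamma|W|/8$ neighbours of $y$ are not bad partners of $x$. Each supplies at least $\gamma^3|Y|/32$ walks. ∎

**Proposition 4.2.** *If $\kappa\ge L^2$ and $P$ is admissible with $|P|\ge4\gamma T$, then there is an $L$-pair $(A,B)$ with $|P\cap(A\times B)|\ge\gamma^3T/2$.*

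*Proof.* Note that $|X||Y|\ge4\gamma T$. A *completion* of $(x,y)\in P$ is a pair $(x',y')$ with $\{x,x'\}\times\{y,y'\}\subseteq P$, where repetitions are allowed. Let $Q$ consist of the pairs with at least $8\gamma^3|X||Y|$ completions.

By Cauchy–Schwarz, a bipartite graph of density $\rho$ contains at least $\rho^4|X|^2|Y|^2$ such quadruples. So if $\rho>0$, one of its edges has at least $\rho^3|X||Y|$ completions. Hence $P\setminus Q$ has density less than $2\gamma$, and $Q$ has density at least $2\gamma$.

Take $X',Y'$ from Lemma 4.1, and put
$$A=\bigcup_{x\in X'}\langle x\rangle Z,\qquad B=\bigcup_{y\in Y'}\langle y\rangle Z .$$
There are at least $\gamma^3T/2\ge|G|/L$ pairs in $P\cap(X'\times Y')$. Their products are distinct, and $(xy)^k=x^ky^k\in AB$ for each of them. It remains to bound the numbers of conjugates.

Fix $y\in Y'$ and put $H=C_G(y)$. For $h\in A$, consider the quadruples $(x_0,x_1,y_0,y_1)$ with
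$$\{x_0,x_1\}\times\{y_0,y_1\}\subseteq P,\qquad [h,y_0]=1,\qquad x_1\in H .$$
Choose $x\in X'$ with $h\in\langle x\rangle Z$. Each walk $x,y_0,x_1,y$ in $Q$, together with a completion $(x_0,y_1)$ of $(x_1,y_0)$, gives such a quadruple. So their number is at least
$$\gamma^8|X|^2|Y|^2/64\ge\lambda|G|^2,\qquad\text{where }\lambda=\gamma^{10}/4 .$$
The map sending a quadruple to $(x_0y_0,\,hx_1y_1)$ is injective. Its image $\Sigma_h\subseteq G^2$ therefore has density at least $\lambda$.

We claim that
$$hH\ne h'H\quad\Longrightarrow\quad|\Sigma_h\cap\Sigma_{h'}|\le|G|^2/\kappa.\tag{4}$$
Let $(g_0,g)$ lie in the intersection. The two corresponding quadruples have the same $(x_0,y_0)$. Also $g=hx_1y_1=h'x_1'y_1'$, where the pairs $(x_1,y_1)$ and $(x_1',y_1')$ are determined by $g$. Thus
$$w=(h'x_1')^{-1}hx_1=y_1'y_1^{-1}$$
depends only on $g$.

Since $x_1,x_1'\in H$ and $h'^{-1}h\notin H$, we have $w\notin H$. In particular $w\notin Z$. The first expression for $w$ shows that it commutes with $y_0$, and the second shows that it commutes with $x_0$. So $g_0\in C_G(w)$. This leaves at most $|G|/\kappa$ choices of $g_0$ for each $g$, proving (4).

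Put $k=\lceil2/\lambda\rceil\le L$. If $A$ met $k$ left cosets of $H$, then (4) would give a union of $k$ sets $\Sigma_h$ of density at least $k\lambda-k^2/(2\kappa)>1$. So $A$ meets at most $L$ left cosets of $H$. As $A=A^{-1}$, it also meets at most $L$ right cosets. That is, $|y^A|\le L$.

Every $b\in\langle y\rangle Z$ has $C_G(b)\ge H$, so $|b^A|\le L$. Exchanging the roles of $X$ and $Y$ gives $|a^B|\le L$ for all $a\in A$. ∎

## 5. From $L$-pairs to subgroups

For an $L$-pair $(A,B)$ put
$$\alpha(h)=|h^A|,\qquad\beta(h)=|h^B| .$$
These functions are submultiplicative, like the class sizes in Neumann's argument [N]. They are unchanged by inversion and by central factors. By definition, $\beta\le L$ on $A$ and $\alpha\le L$ on $B$.

The set $A$ is covered by $\alpha(h)$ left cosets of $C_G(h)$, and $B$ by $\beta(h)$ right cosets. Hence $|AB|\le\alpha(h)\beta(h)|C_G(h)|$, which gives
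$$|h^G|\le L\,\alpha(h)\beta(h).\tag{5}$$

Next, if $t\ge1$ and $\kappa>L^3t^2$, then
$$|\{h:\beta(h)\le t\}|\le L|A|,\qquad|\{h:\alpha(h)\le t\}|\le L|B|.\tag{6}$$
To see this, let $D$ be the first set. On $D^{-1}D\cap BB^{-1}$ we have $\beta\le t^2$ and $\alpha\le L^2$. By (5), this intersection is central. Therefore
$$|D||B|/|Z|\le|DB|\le|G|\le L|AB|\le L|A||B|/|Z| .$$
The second inequality in (6) is symmetric.

Call $R$ a *gap* for $(A,B)$ if $R\ge L^8$, $R^5<\kappa$, and neither $\alpha$ nor $\beta$ takes a value in $(R,R^2]$.

**Lemma 5.1.** *Let $R$ be a gap. Then*
$$M=\{h:\beta(h)\le R\}\supseteq A,\qquad N=\{h:\alpha(h)\le R\}\supseteq B$$
*are subgroups that normalize each other. They satisfy $M\cap N=Z$ and $|G:MN|\le L$. Moreover, for $h\in G$,*
$$h\in M\iff|h^N|\le LR\iff|h^N|\le R^2,\tag{7}$$
*and the same holds with $M$ and $N$ exchanged.*

*Proof.* Submultiplicativity and the gap show that $M$ and $N$ are subgroups. By (5), $M\cap N=Z$.

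By (6), $|N|\le L|B|$. Some right coset of $C_N(h)$ contains at least $|B|/\beta(h)$ elements of $B$. Hence
$$\beta(h)\le|h^N|\le L\beta(h).$$
Together with the gap, this gives (7). By (7), $N$ normalizes $M$, and symmetrically $M$ normalizes $N$. Finally, $MN\supseteq AB$. ∎

We find gaps in two ways.

**Lemma 5.2.** *If $\kappa$ is sufficiently large in terms of $L$ and $k$, then any family of at most $k$ $L$-pairs has a common gap.*

*Proof.* Put $R_j=L^{8\cdot3^j}$ for $0\le j\le J=\lceil2kL\rceil$, and assume $\kappa>R_J^5$.

For one of the $L$-pairs, suppose that $\beta(h_1),\dots,\beta(h_s)$ lie in distinct intervals $(R_j,R_j^2]$. Any two of these values differ by a factor greater than $L^2$, so the sets $h_iA$ are disjoint. On these sets $\beta\le LR_J^2$. By (6), $s\le L$.

The same holds for $\alpha$. So the functions of the whole family take values in at most $2kL$ of the $J+1$ intervals. ∎

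For a polynomial bound we use the following result, which depends on the classification of finite simple groups.

**Theorem (Nikolov–Pyber [NP, Corollary 5]).** *A finite group with an irreducible complex representation of degree $d\ge2$ has a proper subgroup of index at most $10^{10}d^2$.*

The next lemma adapts Gowers's quasirandomness argument [Go, NP]. Averaging over cyclic subgroups allows the group to have non-trivial linear characters.

**Lemma 5.3.** *If $m>L^{40}$, then $(AB)^4=G$ for every $L$-pair $(A,B)$.*

*Proof.* Work in $\Gamma=G/Z$. There is a set $S\subseteq\Gamma$ with $|S|\ge|\Gamma|/L$ such that $\langle s\rangle\subseteq AB/Z$ for all $s\in S$. Let $\tau$ be the uniform probability measure on $S$. Let $\sigma$ be the average, over $s\in S$, of the uniform measures on $\langle s\rangle$.

For an irreducible unitary representation $\rho$ of degree $d_\rho$, write $\hat\tau(\rho)=\sum_g\tau(g)\rho(g)$, and similarly for $\sigma$. Parseval's identity gives
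$$\sum_\rho d_\rho\|\hat\tau(\rho)\|_{\rm HS}^2=|\Gamma|/|S|\le L .$$

If $d_\rho\ge2$, the Nikolov–Pyber theorem gives $d_\rho>L^3$. Then $\|\hat\tau(\rho)\|_{\rm op}<1/L$. If $\rho$ is linear and non-trivial, then
$$\hat\sigma(\rho)=|S\cap\ker\rho|/|S|\le L/m<1/L .$$
So $\|\hat\tau(\rho)\hat\sigma(\rho)\|_{\rm op}<1/L$ for every non-trivial $\rho$. By Fourier inversion, every $g\in\Gamma$ satisfies
$$|\Gamma|\,(\tau*\tau*\tau*\sigma)(g)\ge1-\sum_{\rho\ne1}d_\rho\|\hat\tau(\rho)\|_{\rm HS}^2\,\|\hat\tau(\rho)\hat\sigma(\rho)\|_{\rm op}>0 .$$
Both measures are supported on $AB/Z$, so the lemma follows. ∎

**Lemma 5.4.** *If $m>L^{40}$, then $R=L^8$ is a gap for every $L$-pair. The resulting pair $(M,N)$ is a central decomposition.*

*Proof.* We first show that
$$\alpha(h^a)\le L\,\alpha(h)\qquad(a\in A,\ h\in G).\tag{8}$$
By (6) with $t=L^4$, we have $|A^4|\le L|A|$. Let $C=C_G(h)$. Some right coset of $C$ contains at least $|A|/\alpha(h)$ elements of $A$, so $|C\cap A^2|\ge|A|/\alpha(h)$. Every right coset of $C$ that meets $A^2$ therefore contains at least $|A|/\alpha(h)$ elements of $A^4$. Thus $|h^{A^2}|\le L\alpha(h)$, which implies (8).

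For $a\in A$ and $b\in B$ we have $uv\cdot ab=(ua)(v^ab)$. Here $\beta(ua)\le L\beta(u)$, and $\alpha(v^ab)\le L^2\alpha(v)$ by (8). Start from $u=v=1$ and apply this four times. By Lemma 5.3, every $h\in G$ can be written as
$$h=uv,\qquad\beta(u)\le R,\quad\alpha(v)\le R .$$

Suppose $\beta(h)\le R^2$. Then $\beta(v)\le R^3$, so (5) gives $|v^G|\le LR^4<\kappa$. Hence $v$ is central and $\beta(h)=\beta(u)\le R$. In the same way, $\alpha(h)\le R^2$ forces $u\in Z$ and $\alpha(h)\le R$. Since $R^5<m\le\kappa$, the number $R$ is a gap.

The subgroup $MN$ contains $Z$ and has index at most $L<m$, so $MN=G$. For $u\in M$, the subgroup $MC_N(u)$ has index $|u^N|\le LR<m$. This index is therefore $1$, and $u$ centralizes $N$. ∎

## 6. Proof of Theorem B and Corollary D

The constant $3/4$ comes from the following lemma.

**Lemma 6.1.** *Let $M,N$ be subgroups that normalize each other, with $M\cap N=Z$. Suppose $(M,N)$ is not a central decomposition. If $X_0\subseteq M$, $Y_0\subseteq N$ and $P_0\subseteq X_0\times Y_0$ is admissible, then*
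$$|P_0|\le\tfrac34\sqrt{|G||X_0||Y_0|}.$$

*Proof.* If $MN\ne G$, then $|P_0|\le\min(|G|/2,|X_0||Y_0|)$. This suffices, because $1/\sqrt2<3/4$.

Now suppose $MN=G$. Then $1\ne[M,N]\le Z$, and the commutator map on $M\times N$ is a homomorphism in each variable. Compose it with an epimorphism $[M,N]\to\mathbb F_p$ for some prime $p$. Let $M_0,N_0\ge Z$ be the left and right kernels. We obtain a perfect pairing between the $\mathbb F_p$-spaces $M/M_0$ and $N/N_0$, which have a common size $n\ge2$.

For cosets $a\in M/M_0$ and $b\in N/N_0$, put $f(a)=|X_0\cap a|$ and $g(b)=|Y_0\cap b|$. The product set $ab$ has $|G|/n^2$ elements. Commuting elements lie in orthogonal cosets, so
$$|P_0|\le\sum_{a\perp b}\min\bigl(f(a)g(b),\,|G|/n^2\bigr).\tag{9}$$

*Case $n\ge3$.* Apply the Schur test to the $0$–$1$ matrix of the relation $\perp$. On each side give weight $2$ to the zero vector and weight $1$ to the other vectors. The operator norm is at most
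$$\max\bigl((n+1)/2,\ n/p+1\bigr)\le3n/4 .$$
Bound each minimum in (9) by the geometric mean $\sqrt{f(a)g(b)|G|}/n$. The claim follows.

*Case $n=2$.* Put $q_{ab}=4f(a)g(b)/|G|$ for $a,b\in\{0,1\}$, and let
$$q=\sum_{a,b}q_{ab}=4|X_0||Y_0|/|G| .$$
Let $w,u,v$ be the minima of $1$ with $q_{00},q_{01},q_{10}$ respectively, and put $s=w+u+v$. By (9), it suffices to prove $s^2\le9q/4$. If $s\le9/4$, this follows from $q\ge s$.

In general $q_{00}q_{11}=q_{01}q_{10}\ge uv$. If $q_{00}\le1$, then $q_{11}\ge uv$. If $q_{00}>1$, then $q_{00}+q_{11}\ge q_{00}+uv/q_{00}\ge1+uv$. In both cases
$$q\ge s+uv\ge s+u+v-1\ge2s-2 .$$
Finally, $s^2\le\frac94(2s-2)$ for $3/2\le s\le3$. ∎

### Proof of Theorem B

For (1), take $\gamma=m^{-1/500}$. We may assume $\gamma\le1/7$, since otherwise there is nothing to prove. Note that $L^{40}=m^{480/500}<m$. For (2), take $\gamma=\min(\eta,1)/7$, and assume that $\kappa$ is large in terms of $\gamma$.

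**Covering $P$.** Subsets of $P$ are admissible, so we can apply Proposition 4.2 repeatedly to the part of $P$ not yet covered. We obtain at most $2\gamma^{-3}$ $L$-pairs $(A,B)$ whose sets $A\times B$ cover all but $4\gamma T$ pairs of $P$. If no $L$-pair is needed, then $\theta\le4\gamma$ and we are done.

These $L$-pairs have a common gap $R$, by Lemma 5.4 in case (1) and by Lemma 5.2 in case (2). Let $(M_1,N_1),\dots,(M_k,N_k)$ be the distinct pairs of subgroups given by Lemma 5.1. Then $k\le2\gamma^{-3}$. Choose disjoint sets $P_i\subseteq P\cap(M_i\times N_i)$ with
$$\sum_i|P_i|\ge(\theta-4\gamma)T .$$

**Separating the subgroups.** For $i\ne j$, we claim that $M_i\cap M_j$ has index greater than $L^7$ in at least one of $M_i$ and $M_j$.

Suppose not. By (7), each $h\in N_i$ satisfies
$$|h^{M_j}|\le L^7|h^{M_i\cap M_j}|\le L^8R\le R^2,$$
so $h\in N_j$. By symmetry $N_i=N_j$. Then (7) gives $M_i=M_j$, a contradiction. The corresponding claim for $N_i\cap N_j$ is proved in the same way.

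**Making the pieces disjoint.** Let $X_i^*$ be the set of $x\in X$ that are the first entry of at least $\gamma|Y|/k$ pairs of $P_i$. Define $Y_i^*$ symmetrically. Restricting each $P_i$ to $X_i^*\times Y_i^*$ loses at most $2\gamma T$ pairs in total.

Let $i\ne j$, labelled so that $|M_i:M_i\cap M_j|>L^7$. The pairs of $P_i$ with first entry in $M_j$ have distinct products in $(M_i\cap M_j)N_i$. This set has at most $|G|/L^7$ elements. Hence
$$|X_i^*\cap X_j^*|\,|Y|\le k\gamma^{-1}L^{-7}T .$$
The same bound holds for $|X|\,|Y_i^*\cap Y_j^*|$.

Delete every element lying in two of the sets $X_i^*$, and do the same for the sets $Y_i^*$. This loses at most $k^3\gamma^{-1}L^{-7}T\le\gamma T$ further pairs. We are left with pairwise disjoint sets $X^{(i)}\subseteq X\cap M_i$, pairwise disjoint sets $Y^{(i)}\subseteq Y\cap N_i$, and sets $P^{(i)}\subseteq P\cap(X^{(i)}\times Y^{(i)})$. They satisfy
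$$\sum_i|P^{(i)}|\ge(\theta-7\gamma)T,\qquad\sum_i\sqrt{|X^{(i)}||Y^{(i)}|}\le\sqrt T,\tag{10}$$
where the second inequality is Cauchy–Schwarz.

**Conclusion.** If $(M_i,N_i)$ is a central decomposition, then $|P^{(i)}|$ is at most both $\pi^2T$ and $|X^{(i)}||Y^{(i)}|$. Hence
$$|P^{(i)}|\le\pi\sqrt{T|X^{(i)}||Y^{(i)}|}.$$
Otherwise Lemma 6.1 gives the same inequality with $3/4$ in place of $\pi$.

In case (1), every $(M_i,N_i)$ is a central decomposition by Lemma 5.4, so (10) gives $\theta-7\gamma\le\pi$. In case (2), it gives $\theta-7\gamma\le\max(\pi,3/4)$. ∎

### Proof of Corollary D

(1) The only central decompositions are $(G,1)$ and $(1,G)$. Since $|X|,|Y|\ge m$, we have $\pi^2\le1/m$. Apply Theorem B(1) in the standard case. Also $|G|\le m!$, so $m\to\infty$ as $|G|\to\infty$.

(2) The group $\langle g\rangle$ acts by conjugation on the representations of $g$, and the orbit sizes divide $|G/Z|$. If $g$ has fewer than $p$ representations, this action is trivial. Each representation is then a commuting pair, as in Lemma 2.1.

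At most $T/p$ elements have $p$ or more representations. Choose one representation of each remaining element of $XY$. This gives an admissible set with $\theta\ge|XY|/T-1/p$. Apply Theorem B(1), using $m\ge p$. ∎

## 7. Proof of Theorem C

By Lemma 2.1, $x\in X$ and $y\in Y$ commute whenever $xy\notin E$.

Suppose $Y$ is finite. The remaining elements of $X$ generate an infinite subgroup $M$ that centralizes $Y$. The set $MY$ is cofinite in $G$ and is a union of cosets of $M$. Hence $MY=G$.

Now suppose that $X$ and $Y$ are infinite, and put $e=|E|$.

**Step 1: $|X\cap cY|\le e+1$ for every $c\in G$.** Fix $x=cy$ in this intersection, and let $x'=cy'$ be another element of it. Then $xy'=x'y^{y'}$ has two representations, so $xy'\in E$. This leaves at most $e$ choices for $y'$.

**Step 2: any cofinite subsets $X'\subseteq X$ and $Y'\subseteq Y$ together generate $G$.** Suppose $g\notin H=\langle X',Y'\rangle$. We have
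$$G\setminus H\subseteq E\cup(X\setminus X')Y\cup X(Y\setminus Y').$$
By normality, $G\setminus H$ is covered by finitely many left translates of $X$ and $Y$, say $k$ in all.

Choose distinct $x_1,\dots,x_n\in X'$ and distinct $y_1,\dots,y_n\in Y'$. All the elements $gx_iy_j$ lie outside $H$. For fixed $j$, the condition $gx_iy_j\in fY$ puts $x_i$ in a fixed left translate of $Y$. By Step 1, it holds for at most $e+1$ values of $i$. Likewise, for fixed $i$, the condition $gx_iy_j\in fX$ holds for at most $e+1$ values of $j$. Thus $n^2\le k(e+1)n$, which is false for large $n$.

**Step 3.** Let $M$ be the set of elements that commute with all but finitely many elements of $Y$. Define $N$ in the same way using $X$. These are normal subgroups containing $Z$, with $X\subseteq M$ and $Y\subseteq N$. By Step 2, $M\cap N=Z$.

For $x\in X$, the subgroup $MC_N(x)$ contains $X$ and a cofinite subset of $Y$. By Step 2 it equals $G$. Dedekind's law gives
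$$N=(M\cap N)C_N(x)=C_N(x).$$
So $[X,Y]=1$, and Step 2 gives $G=\langle X\rangle\langle Y\rangle$. ∎

## 8. Sharpness

All three examples are in the standard case.

### Example 1: the constant $3/4$ and the dependence on $m$

Let $F$ be a finite, centreless, directly indecomposable group with an epimorphism $\chi:F\to\mathbb F_p$. Let $V=\mathbb F_p^2$, and let $V_0=\langle e\rangle$, $V_1$, $V_2$ be distinct one-dimensional subspaces. Define a group $G_F$ on the set $F\times F\times V$ by
$$(a,b,z)(a',b',z')=(aa',\ bb',\ z+z'+\chi(b)\chi(a')e).$$
Its centre is $V$. The commutator of $(a,1,0)$ and $(1,b,0)$ is $\pm\chi(a)\chi(b)e$.

Let $X$ consist of the elements $(a,1,z)$ with $z\in V_1$ if $\chi(a)=0$, and $z\in V_0$ otherwise. Let $Y$ consist of the elements $(1,b,z)$ with $z\in V_2$ if $\chi(b)=0$, and $z\in V_0$ otherwise. Both sets are normal, and $|X||Y|=|G_F|$. The element $(a,b,z)$ has exactly one representation if and only if $\chi(a)\chi(b)=0$. Hence
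$$\theta=(2p-1)/p^2 .$$

A central decomposition of $G_F$ induces a direct decomposition of $F\times F$. The projections of the two direct factors to either coordinate commute and generate $F$, so one of them is trivial. Thus the only non-trivial direct decomposition is the coordinate one, and the preimages of its factors do not commute. So the only central decompositions are $(G_F,V)$ and $(V,G_F)$. Each contains only a proportion $1/|F|$ of one of $X$ and $Y$, and $\pi^2\le1/|F|$.

- Take $p=2$ and $F=S_n$ with $n\to\infty$. Then $\theta=3/4$, $\kappa\to\infty$ and $\pi\to0$. So the constant $3/4$ in Theorem B(2) is optimal, and no analogue of Theorem A holds at $\varepsilon=1/4$.
- Take $F$ non-abelian of order $pq$, where $q\equiv1\pmod p$ is a large prime. Then $m=p$ and $\theta-\pi>1/m$. So the error term in Theorem B(1) cannot be reduced to $1/m$.

### Example 2: the constant $2$

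Keep the notation of Example 1. Let $p=2$, let $F$ be dihedral of order $2q$ for an odd prime $q$, and let $t\in F$ be an involution. Put
$$N=\{(a,b,z)\in G_F:a\in\{1,t\}\},\qquad G=F\times N,\qquad M=F\times V .$$
Then $Z=V$, and $(M,N)$ is a central decomposition.

Let $X$ consist of the elements $(f;1,1,z)$ with $f\ne1$ and $z\in V_1$, together with the elements $(1;t,1,z)$ with $z\in V_0$. Define $Y\subseteq N$ by specifying the allowed values of $z$ over each $(a,b)$:

- use $V_0$ if $\chi(b)=1$ or $(a,b)=(t,1)$;
- use $V_2$ if $a=1$ and $\chi(b)=0$;
- for each pair $\{b,b^{-1}\}$ of non-trivial rotations, use $V_2$ over $(t,b)$ and $V_2+e$ over $(t,b^{-1})$.

The commutator formula shows that $X$ and $Y$ are normal. Also $|X||Y|=8|F|^2=|G|$. Each coset of $V$ arises from exactly one pair of fibres. Its elements are uniquely represented unless both fibres are $V_0$. Therefore
$$\varepsilon=\frac1{|F|}\cdot\frac{|F|+1}{2|F|},\qquad\frac{|X\setminus M|}{|X|}=\frac1{|F|}=(2-o(1))\,\varepsilon$$
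as $q\to\infty$. By the uniqueness in Theorem A, no other central decomposition does better.

### Example 3: the coefficient of $\pi$

Fix $k\ge2$. Let $S=A_n$ with $n\to\infty$, and let $G=S^{k+1}$ with coordinates $0,\dots,k$. Every conjugacy class of $S$ has size $o(|S|)$. So we can partition $S\setminus\{1\}$ into normal sets $D_1,\dots,D_k$, each of size $(1/k+o(1))|S|$.

For $1\le i\le k$, let $X^{(i)}$ consist of the elements with coordinate $i$ in $D_1$ and all other coordinates trivial. Let $Y^{(i)}$ consist of the elements with coordinate $0$ in $D_i$, coordinate $i$ trivial, and all other coordinates non-trivial. Put $X=\bigcup_i X^{(i)}$ and $Y=\bigcup_i Y^{(i)}$. Then $T\sim|G|$.

Every pair in $X^{(i)}\times Y^{(i)}$ has a uniquely represented product, and there are $(k^{-2}+o(1))T$ such pairs for each $i$. The product of any other pair has a trivial coordinate, so the other pairs contribute only $o(T)$ to $P$.

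For a central decomposition $(M,N)$, the set $M\times N$ meets $X^{(i)}\times Y^{(i)}$ only if $M$ is the $i$th simple factor, and then it contains the whole of it. Hence $\theta\to1/k$ and $\pi\to1/k$, while $m\to\infty$. So Theorem B(1) is asymptotically an equality at arbitrarily small densities.
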